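\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Neutral polaron systems]{Ground state energy of neutral polaron systems: a short proof with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benguria, Frank and Lieb showed that $N$ bosonic polarons in the neutral Pekar--Tomasevich model have energy of order $-N^{7/5}$, and they located the coefficient up to a factor $2^{2/5}$. We give a short, direct proof, which also removes this factor. For the lower bound, one commutator inequality replaces the Lieb--Solovej theorem on the charged Bose gas. For the upper bound we use a trial state built from sine waves in cubes.
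\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Pekar--Tomasevich energy of $N$ polarons,
\begin{equation}\label{eq:energy}
\mathcal E^{(N)}_U[\psi]=\int_{\R^{3N}}\Big(\sum_{j=1}^N|\nabla_j\psi|^2+U\sum_{i<j}\frac{|\psi|^2}{|x_i-x_j|}\Big)dx-D(\rho_\psi,\rho_\psi)\,.
\end{equation}
Here $\psi\in H^1(\R^{3N})$ is normalized in $L^2$, its one-particle density $\rho_\psi$ has integral $N$, and
$$
D(\rho,\rho)=\frac12\iint_{\R^3\times\R^3}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\,.
$$
We study bosons at the neutral value $U=1$ and write
$$
E(N)=\inf\left\{\mathcal E^{(N)}_1[\psi]:\ \psi\in H^1(\R^{3N})\ \text{symmetric},\ \|\psi\|=1\right\}.
$$

We first recall the earlier results. For $U<1$ the ground state energy is of order $-N^3$ for bosons \cite{BB} and $-N^{7/3}$ for fermions \cite{GM,BFL}. For $U>1$ it is of order $-N$ for both \cite{FLST}, and for fermions this remains so at $U=1$ \cite{GM}. The main theorem of Benguria, Frank and Lieb \cite[Thm.~1.1]{BFL} concerns the remaining case. It states that
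\begin{equation}\label{eq:bfl}
-2^{2/5}A\le\liminf_{N\to\infty}N^{-7/5}E(N)\le\limsup_{N\to\infty}N^{-7/5}E(N)\le-A\,,
\end{equation}
where
\begin{equation}\label{eq:a}
-A=\inf\left\{\int_{\R^3}|\nabla\Phi|^2dx-I_0\int_{\R^3}|\Phi|^{5/2}dx:\ \Phi\in H^1(\R^3),\ \|\Phi\|=1\right\}
\end{equation}
and
\begin{equation}\label{eq:i0}
I_0=\frac25\Big(\frac2\pi\Big)^{1/4}\frac{\Gamma(3/4)}{\Gamma(5/4)}\,.
\end{equation}
Scaling and Sobolev's inequality show that $0<A<\infty$. The constants $I_0$ and $A$ come from the work of Foldy \cite{Fo} and Dyson \cite{D} on charged Bose gases, which is based on Bogolubov's theory \cite{Bo}. The authors of \cite{BFL} expected the upper bound in \eqref{eq:bfl} to be sharp. We shall prove \eqref{eq:bfl} in the following stronger form, which confirms this.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all sufficiently large $N$,
\begin{equation}\label{eq:main}
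-A-CN^{-1/100}\le N^{-7/5}E(N)\le-A+CN^{-1/20}\,.
\end{equation}
In particular, $\lim_{N\to\infty}N^{-7/5}E(N)=-A$.
\end{theorem}

The upper bound also contains the error estimate $O(N^{-1/35})$ of \cite{BFL}. We have not optimized the exponents.

The lower bound in \cite{BFL} is deduced from the fifty-page analysis of the two-component charged Bose gas by Lieb and Solovej \cite{LiSo2}, which builds on \cite{CLY,LiSo1}. The deduction doubles the number of particles, and this produces the factor $2^{2/5}$. The upper bound in \cite{BFL} uses Solovej's semiclassical construction \cite{So}, his operator Berezin--Lieb inequality and one of his error estimates.

The proof below uses none of these results. We need the inequalities of Sobolev and Hardy, Wick's rule for a squeezed state, and the Hoffmann-Ostenhof inequality \cite{HO},
\begin{equation}\label{eq:ho}
\|\nabla\sqrt{\rho_\gamma}\|^2\le\tr(-\Delta)\gamma\,,
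\end{equation}
for non-negative trace class operators $\gamma$ with density $\rho_\gamma$. For the rate in the upper bound, and only there, we also use that \eqref{eq:a} has a positive $C^1$ minimizer which decays exponentially together with its gradient \cite{CaLi,BeLi}. Ideas taken from earlier work are credited at the beginning of each half of the proof.

\begin{remark}
The number in \eqref{eq:i0} is $0.4830\ldots$. The decimal value $0.60868$ printed next to the same formula in the preprint of \cite{BFL} is a misprint.
\end{remark}

\section{Proof of Theorem \ref{main}}

Throughout, $C$ denotes constants independent of $N$, and $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. The operators $a(f)$ and $a^*(f)$ are the bosonic annihilation and creation operators.

Both bounds involve the same function. For $\lambda>0$ and $k\ne0$, let $\theta=\theta_\lambda(k)$ be the unique solution in $(0,1)$ of
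\begin{equation}\label{eq:theta}
\frac{2\pi\lambda}{k^2}\,\frac{(1-\theta)^2}{\theta}=k^2\,.
\end{equation}
It is a decreasing function of $|k|/\lambda^{1/4}$, and $\theta\le 2\pi\lambda|k|^{-4}$. Integrating the inverse function $\theta\mapsto|k|$ we find
\begin{equation}\label{eq:foldy}
\int_{\R^3}\frac{2\pi}{k^2}\,\theta_\lambda(k)\,\frac{dk}{(2\pi)^3}
=\frac1\pi\int_0^\infty\theta_\lambda\,d|k|
=\frac{(2\pi\lambda)^{1/4}}{\pi}\int_0^1\frac{(1-\theta)^{1/2}}{\theta^{1/4}}\,d\theta=I_0\lambda^{1/4}\,.
\end{equation}

\subsection{The lower bound}

\subsubsection{Introduction}

At $U=1$ the potential energy measures fluctuations of the density. Pitaevskii and Stringari \cite{PS} observed that, by the uncertainty principle, a condensed Bose gas can have small density fluctuations at wave number $k$ only if the mode $k$ is occupied. Lemma \ref{uncertainty} is a local, number-conserving variant of their inequality, sharpened so that it gives Foldy's constant. It holds in every state. We therefore never approximate the Hamiltonian by a quadratic one, and there are no cubic or quartic terms to estimate.

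Two further ideas are borrowed. Averaging over the position of a window is the sliding method of Conlon, Lieb and Yau \cite{CLY}. Using low momenta for the gradient term in \eqref{eq:a}, and high momenta for the other term, is due to Lieb and Solovej \cite{LiSo2}. With a Gaussian window both become explicit computations.

\subsubsection{First step}

Fix a normalized symmetric $\psi\in H^1(\R^{3N})$. Let $\langle\cdot\rangle$ be its expectation, $\rho$ its density and $\gamma$ its one-particle density matrix, so that $(f,\gamma f)=\|a(f)\psi\|^2$ and $\tr\gamma=N$. For bounded $f$ we put
$$
\var(f)=\Big\langle\Big|\sum_jf(x_j)-\int f\rho\,dx\Big|^2\Big\rangle\,.
$$

\begin{lemma}\label{uncertainty}
Let $g$ be bounded with $\|g\|=1$. Put $w=|g|^2$, $n=(w,\gamma w)$ and $B=\|a^*(w)a(g)\psi\|^2$. Then, for $0<t\le1$,
\begin{equation}\label{eq:unc}
\var(g)-n\ge-tn-\frac{(1-t)^2}{t}\,B-2(1-t)\,|(g,\gamma\,wg)|\,.
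\end{equation}
\end{lemma}

\begin{proof}
Let $b=a^*(w)a(g)=\sum_j|w\rangle\langle g|_j$ and $F=\sum_jg(x_j)-\int g\rho$. The commutators of these one-body operators are
$$
[b,F]=\sum_j\big(|w\rangle\langle w|-|wg\rangle\langle g|\big)_j\,,\qquad
[b,b^*]=\sum_j\big(|w\rangle\langle w|-\|w\|^2|g\rangle\langle g|\big)_j\,.
$$
The second formula gives $\|b^*\psi\|^2\le B+n$. Since $\|F\psi\|^2=\|F^*\psi\|^2=\var(g)$, the first one and the Schwarz inequality give
$$
n-|(g,\gamma\,wg)|\le|\langle[b,F]\rangle|\le\sqrt{\var(g)}\,\big(\sqrt B+\sqrt{B+n}\big)\,.
$$
Hence, for $\delta\ge0$,
$$
2\delta\big(n-|(g,\gamma\,wg)|\big)\le\var(g)+\delta^2\big((1+t^{-1})B+(1+t)(B+n)\big)\,.
$$
The choice $\delta=(1-t)/(1+t)\le1-t$ yields \eqref{eq:unc}.
\end{proof}

Write $\mathcal E^{(N)}_1[\psi]=T+W$, where $T=\tr(-\Delta)\gamma$. From the lemma we shall derive the following.

\begin{proposition}\label{lower}
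If $T=AN^{7/5}$, then $T+W\ge-(A+CN^{-1/100})N^{7/5}$.
\end{proposition}

\subsubsection{From Proposition \ref{lower} to the lower bound}

Every admissible function is a dilation of one with $T=AN^{7/5}$. For the latter, the proposition says that $W\ge-(2A+CN^{-1/100})N^{7/5}$. A dilation changes the energy into $L^2T+LW$ with some $L>0$, and minimizing over $L$ gives
\begin{equation}\label{eq:lower}
E(N)\ge-\frac{(2A+CN^{-1/100})^2}{4A}\,N^{7/5}\,.
\end{equation}
This is the first inequality in \eqref{eq:main}.

\subsubsection{Proof of Proposition \ref{lower}, Step 1}

In this step we express $W$ through local density fluctuations. We fix the parameters
$$
\epsilon=N^{-1/100}\,,\qquad\sigma=N^{-13/10}\,,\qquad\tau=N^{-3/4}\,,\qquad\kappa=\epsilon^2N^{2/5}\,,
$$
and note that $\tau\kappa^2=1/\epsilon$ and $N^{11/8}\le\epsilon N^{7/5}$. By \eqref{eq:ho} and Sobolev's inequality, $\|\rho\|_3\le CT$. Thus, by H\"older's inequality,
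\begin{equation}\label{eq:apriori}
\int\rho^2\le CN^{1/2}T^{3/2}\le CN^{13/5}\,,\qquad\int\rho^{5/4}\le CN^{7/8}T^{3/8}\le CN^{7/5}\,.
\end{equation}

Let $G_s(x)=(4\pi s)^{-3/2}e^{-x^2/4s}$ be the heat kernel. Our window is $w=G_\tau$, and we set
$$
w_z(x)=w(x-z)\,,\qquad g_{z,k}(x)=e^{ik\cdot x}\sqrt{w_z(x)}\,,\qquad d\omega=\frac{dz\,dk}{(2\pi)^3}\,.
$$
The local density, the local condensate density and the phase space density are
$$
r(z)=\int w_z\rho\,dx\,,\qquad n(z)=(w_z,\gamma w_z)\,,\qquad M(z,k)=(g_{z,k},\gamma g_{z,k})\,.
$$
Since $\int w=1$, the Schwarz inequality gives $|w_z\rangle\langle w_z|\le w_z$ as operators, and so $n\le r$. Moreover, $n$ is the density of $e^{\tau\Delta}\gamma e^{\tau\Delta}$. Therefore
\begin{equation}\label{eq:depletion}
\int n\le\int r=N\,,\qquad\int(r-n)=\tr(1-e^{2\tau\Delta})\gamma\le2\tau T\le CN^{13/20}\,.
\end{equation}

For an even potential $v$ put
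$$
W_v=\Big\langle\sum_{i<j}v(x_i-x_j)\Big\rangle-\frac12\iint\rho(x)v(x-y)\rho(y)\,dx\,dy\,.
$$
If $v(x-y)=\int f_\xi(x)\overline{f_\xi(y)}\,d\mu(\xi)$ with a positive measure $\mu$, then expanding the square gives
\begin{equation}\label{eq:var}
W_v=\frac12\int\Big(\var(f_\xi)-\int|f_\xi|^2\rho\,dx\Big)d\mu(\xi)\,.
\end{equation}
We split $|x|^{-1}=4\pi\int_0^\infty G_s(x)\,ds=v_1+v_2+v_3$, where the three terms come from $s<\sigma$, $\sigma<s<\tau$ and $s>\tau$. Then $W=W_{v_1}+W_{v_2}+W_{v_3}$.

\medskip
\emph{Bound on $W_{v_1}$.} Since $v_1\ge0$ and $\int v_1=4\pi\sigma$, we get from \eqref{eq:apriori}
$$
W_{v_1}\ge-2\pi\sigma\int\rho^2\ge-CN^{13/10}\,.
$$

\medskip
\emph{Bound on $W_{v_3}$.} We have $\hat v_3(k)\ge4\pi\int_\tau^{2\tau}e^{-sk^2}ds\ge4\pi\tau\,\hat w(k)^2$ and $v_3(0)\le\tau^{-1/2}$. Formula \eqref{eq:var} with plane waves, followed by Plancherel's theorem, gives
$$
W_{v_3}\ge2\pi\tau\int\var(w_z)\,dz-N^{11/8}\,.
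$$

\medskip
\emph{Bound on $W_{v_2}$.} Let $u(x)=e^{x^2/16\tau}v_2(x)$. The substitution $1/s'=1/s-1/(4\tau)$ turns $e^{x^2/16\tau}G_s\,ds$ into $(s/s')^{1/2}G_{s'}\,ds'$, and $s\le s'$. Consequently
$$
0\le\hat u(k)\le\frac{4\pi}{k^2}\,,\qquad\int\hat u(k)\,\frac{dk}{(2\pi)^3}=v_2(0)\le\sigma^{-1/2}\,.
$$
Since $\int\sqrt{w_z(x)w_z(y)}\,dz=e^{-|x-y|^2/16\tau}$, we have
$$
v_2(x-y)=\iint\hat u(k)\,g_{z,k}(x)\overline{g_{z,k}(y)}\,d\omega\,.
$$
Thus \eqref{eq:var} gives $W_{v_2}=\frac12\iint\hat u(k)(\var(g_{z,k})-r(z))\,d\omega$. By \eqref{eq:depletion}, replacing $r$ by $n$ here costs at most $C\sigma^{-1/2}N^{13/20}=CN^{13/10}$.

\medskip
Adding the three bounds we obtain
\begin{equation}\label{eq:step1}
W\ge\frac12\iint\hat u(k)\big(\var(g_{z,k})-n(z)\big)d\omega+2\pi\tau\int\var(w_z)\,dz-C\epsilon N^{7/5}\,.
\end{equation}

\subsubsection{Proof of Proposition \ref{lower}, Step 2}

We apply Lemma \ref{uncertainty} to each $g_{z,k}$, with
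$$
t=\min\Big\{1,\ \theta_\lambda(k)+\frac{\epsilon^2\lambda^{1/2}}{k^2}\Big\}\,,\qquad\text{where}\quad\lambda=\lambda(z)=(1+\epsilon)r(z)+\epsilon^4N^{8/5}\,.
$$
Let $c(z,k)=2\pi k^{-2}(1-t)^2/t$. This choice has three properties.
\begin{enumerate}
\item[(a)] $t=1$, and hence $c=0$, for $|k|\le\kappa$. Indeed, $\kappa\le\epsilon\lambda^{1/4}$.
\item[(b)] $c\le k^2/\lambda$ and $c\le2\pi\epsilon\tau$. The first bound follows from \eqref{eq:theta} and $t\ge\theta_\lambda$. For the second, if $t<1$, then $c\le2\pi\epsilon^{-2}\lambda^{-1/2}\le2\pi\epsilon^{-4}N^{-4/5}=2\pi\epsilon\tau$.
\item[(c)] $(2\pi)^{-3}\int2\pi k^{-2}\,t\,dk\le(I_0+\epsilon)\lambda^{1/4}$. This follows from \eqref{eq:foldy} and $\int_0^\infty\min\{1,y^2/s^2\}\,ds=2y$.
\end{enumerate}
The right side of \eqref{eq:unc} is non-positive, so after inserting it in \eqref{eq:step1} we may replace $\hat u$ by $4\pi/k^2$. Using (a) and (c) we get
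\begin{equation}\label{eq:step2a}
W\ge-(I_0+\epsilon)\int n\lambda^{1/4}dz-\iint cB\,d\omega-\mathcal R+2\pi\tau\int\var(w_z)\,dz-C\epsilon N^{7/5}\,,
\end{equation}
where
$$
B(z,k)=\|a^*(w_z)a(g_{z,k})\psi\|^2\,,\qquad\mathcal R=\frac{4\pi}{\kappa^2}\iint|(g_{z,k},\gamma\,w_zg_{z,k})|\,d\omega\,.
$$

\medskip
\emph{Bound on $\mathcal R$.} For $\eta\in L^2(\R^3)$ and $\eta_{z,k}=e^{ik\cdot x}\eta(x-z)$, Plancherel's theorem gives $\iint(\eta_{z,k},\gamma\eta_{z,k})\,d\omega=N\|\eta\|^2$. We use the Schwarz inequality and this identity with $\eta=w^{1/2}$ and $\eta=w^{3/2}$. Since $\|w^{3/2}\|\le\|w\|_\infty\le\tau^{-3/2}$, we find
$$
\mathcal R\le4\pi\kappa^{-2}N\tau^{-3/2}=4\pi\epsilon N^{11/8}\,.
$$

\medskip
\emph{Bound on $B$.} Fix $z$ and let $\xi_k=a(g_{z,k})\psi$, so that $\|\xi_k\|^2=M(z,k)$. Let $R$ denote the operator $\sum_jw_z(x_j)$, for any number of particles, and let $X(R)=(R-(1+\epsilon)r(z))_+$. We have $a^*(w_z)a(w_z)\le R$ and $\|w\|^2\le\tau^{-3/2}\le\epsilon^4N^{8/5}$. Hence
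$$
B=\|w\|^2\|\xi_k\|^2+\|a(w_z)\xi_k\|^2\le\lambda M+(\xi_k,X(R)\xi_k)\,.
$$
By Plancherel's theorem in $x_1$, the monotonicity of $X$ and the symmetry of $\psi$,
$$
\int(\xi_k,X(R)\xi_k)\,\frac{dk}{(2\pi)^3}=N\Big\langle w_z(x_1)\,X\Big(\sum_{j\ge2}w_z(x_j)\Big)\Big\rangle\le\langle R\,X(R)\rangle\le\frac{\var(w_z)}{\epsilon}\,.
$$
The last step is the inequality $ab\le(a+b)^2/4$ with $a=\epsilon R$ and $b=R-(1+\epsilon)r$, for which $a+b=(1+\epsilon)(R-r)$. Now (a) and (b) imply
$$
\iint cB\,d\omega\le\iint_{|k|>\kappa}k^2M\,d\omega+2\pi\tau\int\var(w_z)\,dz\,.
$$
The last term cancels against the positive term in \eqref{eq:step2a}.

\medskip
\emph{The main term.} We have $\lambda^{1/4}\le(1+\epsilon)r^{1/4}+\epsilon N^{2/5}$. Since $0\le n\le r$, we also have $nr^{1/4}\le n^{5/4}+r^{1/4}(r-n)$. By \eqref{eq:depletion} and $r\le N\tau^{-3/2}=N^{17/8}$, the integral of $r^{1/4}(r-n)$ is at most $CN^{6/5}$. Finally, $n\le w*\rho$ and \eqref{eq:apriori} give $\int n^{5/4}\le CN^{7/5}$. Thus \eqref{eq:step2a} becomes
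\begin{equation}\label{eq:step2}
W\ge-I_0\int n^{5/4}dz-\iint_{|k|>\kappa}k^2M\,d\omega-C\epsilon N^{7/5}\,.
\end{equation}

\subsubsection{Proof of Proposition \ref{lower}, Step 3}

It remains to show that
\begin{equation}\label{eq:step3}
\|\nabla\sqrt n\|^2+\iint_{|k|>\kappa}k^2M\,d\omega\le(1+4\epsilon)T+CN\,.
\end{equation}
Let $p=-i\nabla$. By \eqref{eq:ho}, the first term is at most $\tr p^2e^{-2\tau p^2}\gamma$. By Plancherel's theorem in $z$, the second one equals $\tr h(p)\gamma$, where
$$
h(p)=\int_{|k|>\kappa}k^2\,\nu(k-p)\,dk\,,\qquad\nu(q)=\frac{|\widehat{\sqrt w}(q)|^2}{(2\pi)^3}=\Big(\frac{4\tau}\pi\Big)^{3/2}e^{-4\tau q^2}\,.
$$
Recall that $\tau\kappa^2=1/\epsilon$. If $|p|>\kappa/2$, then
$$
h(p)\le p^2+\frac3{8\tau}\le(1+2\epsilon)p^2\qquad\text{and}\qquad e^{-2\tau p^2}\le e^{-1/(2\epsilon)}\le2\epsilon\,.
$$
If $|p|\le\kappa/2$, then $|k-p|\ge|k|/2$ in the integral, and so
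$$
h(p)\le4\int_{|q|>\kappa/2}q^2\nu(q)\,dq\le C\tau^{-1}e^{-1/(2\epsilon)}\le C\,.
$$
In both cases $p^2e^{-2\tau p^2}+h(p)\le(1+4\epsilon)p^2+C$, which proves \eqref{eq:step3}.

Combining \eqref{eq:step2} and \eqref{eq:step3} we arrive at
$$
T+W\ge\|\nabla\sqrt n\|^2-I_0\int n^{5/4}dz-C\epsilon N^{7/5}\,.
$$
By \eqref{eq:a} and scaling, the first two terms on the right add up to at least $-A(\int n)^{7/5}\ge-AN^{7/5}$. This proves Proposition \ref{lower}. \qed

\subsection{The upper bound}

\subsubsection{Introduction}

As in \cite{So,BFL}, we use a squeezed coherent state in Fock space and then fix the particle number by a variance estimate. The use of Hardy's inequality for the exchange terms is also taken from those papers. The simplification lies in the choice of the squeezed modes, which here are Dirichlet eigenfunctions of small cubes. They are orthonormal, so every function of the density matrix is explicit, and their Coulomb energy is bounded by one application of the Schwarz inequality.

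\subsubsection{First step}

Let $\Psi$ be a normalized vector in the bosonic Fock space over $L^2(\R^3)$, with density $\rho_\Psi$. We write $\mathcal E[\Psi]$ for its expected kinetic energy plus its expected Coulomb repulsion minus $D(\rho_\Psi,\rho_\Psi)$. From now on $\langle\cdot\rangle$ is the expectation in $\Psi$, and $\mathcal N$ is the number operator.

\begin{proposition}\label{upper}
For all sufficiently large $N$ there is a normalized $\Psi$ with
$$
\mathcal E[\Psi]\le-AN^{7/5}+CN^{27/20}\,,\qquad\langle\mathcal N\rangle\le N-\tfrac12N^{9/10}\,,\qquad\langle\mathcal N^2\rangle-\langle\mathcal N\rangle^2\le CN\,.
$$
\end{proposition}

\subsubsection{From Proposition \ref{upper} to the upper bound}

We first note that $E(m)$ is non-increasing in $m$, if we put $E(0)=0$. Indeed, at $U=1$ the cross terms cancel in a product state, so that
$$
\mathcal E_1^{(m+1)}[\psi\otimes f]=\mathcal E_1^{(m)}[\psi]+\mathcal E_1^{(1)}[f]\,,
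$$
and $E(1)\le0$ by scaling. To restore the symmetry, average $|\psi\otimes f|^2$ over permutations and take the square root. This preserves the potential energy and, by convexity, does not increase the kinetic energy.

Let $P_m$ be the probability that $\mathcal N=m$ in the state $\Psi$. The convexity of $\rho\mapsto D(\rho,\rho)$ gives $\mathcal E[\Psi]\ge\sum_mP_mE(m)$. We use $E(m)\ge E(N)$ for $m\le N$, the bound \eqref{eq:lower} for $m>N$, and $E(N)\le0$, to obtain
$$
\mathcal E[\Psi]\ge E(N)-C\sum_{m>N}P_m\,m^{7/5}\,.
$$
For $m>N$ we have $1\le m/N\le(m-\langle\mathcal N\rangle)/(N-\langle\mathcal N\rangle)$. Hence
$$
\sum_{m>N}P_m\,m^{7/5}\le N^{7/5}\,\frac{\langle\mathcal N^2\rangle-\langle\mathcal N\rangle^2}{(N-\langle\mathcal N\rangle)^2}\le CN^{3/5}\,.
$$
Thus $E(N)\le-AN^{7/5}+CN^{27/20}$, which is the second inequality in \eqref{eq:main}.

\subsubsection{Proof of Proposition \ref{upper}, Step 1}

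We choose the condensate and the modes. Let $\Phi>0$ be the minimizer of \eqref{eq:a}. (For the limit alone, any non-negative almost minimizer in $C_c^\infty$ would do.) Put
$$
N_0=N-N^{9/10}\,,\qquad\phi(x)=N_0^{4/5}\Phi(N_0^{1/5}x)\,.
$$
Then $\|\phi\|^2=N_0$ and $\|\nabla\phi\|^2-I_0\int\phi^{5/2}=-AN_0^{7/5}$.

Tile $\R^3$ by cubes $Q$ of side $\ell=N^{-3/10}$ and let $\mu_Q=\inf_Q\phi^2$. Our modes are the normalized products of sines $e=e_{Q,k}$ in $Q$, with wave vectors $k\in(\pi/\ell)\N^3$, $\N=\{1,2,\dots\}$, extended by zero. They are real and orthonormal, and they lie in $H^1(\R^3)$ with $\|\nabla e\|^2=k^2\ge\ell^{-2}$. Define
$$
t_e=\theta_{\mu_Q}(k)\,,\qquad s_e=\frac{2\pi\mu_Q}{k^2}\,t_e\,,\qquad S=\sum_es_e\,.
$$
We claim that
\begin{equation}\label{eq:riemann}
I_0\int\phi^{5/2}-CN^{27/20}\le S\le I_0\int\phi^{5/2}\le CN^{7/5}\,.
\end{equation}

For fixed $Q$ we have $s_e=f(|k|)$ with a decreasing function $f$. Let $d=\sqrt3\,\pi/\ell$. The cells $k-[0,\pi/\ell]^3$ tile an octant, and $|p|\le|k|\le|p|+d$ for $p$ in such a cell. Therefore
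$$
\frac{\ell^3}{2\pi^2}\int_0^\infty(y-d)_+^2f(y)\,dy\le\sum_kf(|k|)\le\frac{\ell^3}{2\pi^2}\int_0^\infty y^2f(y)\,dy=I_0\ell^3\mu_Q^{5/4}\,,
$$
by \eqref{eq:foldy}. Since $y^2-(y-d)_+^2\le(2d)^{1/2}y^{3/2}$, the two bounds differ by at most $C\ell^{5/2}\mu_Q^{9/8}$. The sum of these errors over $Q$ is at most $C\ell^{-1/2}\int\phi^{9/4}\le CN^{27/20}$. Moreover, since $\nabla\Phi^{5/2}$ decays exponentially,
$$
0\le\int\phi^{5/2}-\sum_Q\ell^3\mu_Q^{5/4}\le C\ell N^{1/5}N^{7/5}=CN^{13/10}\,.
$$
This proves \eqref{eq:riemann}. From now on we keep only finitely many modes, but enough for \eqref{eq:riemann} to remain valid.

\subsubsection{Proof of Proposition \ref{upper}, Step 2}

The trial state is
$$
\Psi=\exp\big(a^*(\phi)-a(\phi)\big)\prod_e(1-t_e^2)^{1/4}\exp\big(-\tfrac12t_e\,a^*(e)^2\big)|0\rangle\,.
$$
We recall the standard description of such a state (see, e.g., \cite[Sec.~2]{So}). The shifted fields $c_x=a_x-\phi(x)$ have vanishing odd moments and obey Wick's rule. With $\beta_e=t_e/(1-t_e^2)$, their two-point functions are
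$$
\langle c_x^*c_y\rangle=K_1(x,y)=\sum_et_e\beta_e\,e(x)e(y)\,,\qquad
\langle c_xc_y\rangle=K_2(x,y)=-\sum_e\beta_e\,e(x)e(y)\,.
$$
Hence $\rho_\Psi(x)=\phi(x)^2+K_1(x,x)$ and
\begin{multline}\label{eq:wick}
\langle a_x^*a_y^*a_ya_x\rangle-\rho_\Psi(x)\rho_\Psi(y)\\
=-2\phi(x)\phi(y)\sum_e\frac{t_e}{1+t_e}\,e(x)e(y)+K_1(x,y)^2+K_2(x,y)^2\,.
\end{multline}
It follows that
\begin{equation}\label{eq:trial}
\mathcal E[\Psi]=\|\nabla\phi\|^2+\sum_e\Big(k^2t_e\beta_e-\frac{t_e}{1+t_e}\,2D(\phi e,\phi e)\Big)+\mathcal R_{\rm xc}\,,
\end{equation}
where $\mathcal R_{\rm xc}=\frac12\iint(K_1^2+K_2^2)|x-y|^{-1}dx\,dy$. Equation \eqref{eq:theta} gives
\begin{equation}\label{eq:beta}
k^2t_e\beta_e=\frac{1-t_e}{1+t_e}\,s_e\le s_e\,,\qquad k^2\beta_e^2=\frac{s_e}{(1+t_e)^2}\le s_e\,.
\end{equation}
In particular, $\sum_et_e\beta_e$ and $\sum_e\beta_e^2$ are at most $\ell^2S\le CN^{4/5}$.

\medskip
\emph{The main term.} By the Schwarz inequality,
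$$
2D(\phi e,\phi e)=4\pi\big(\phi e,(-\Delta)^{-1}\phi e\big)\ge\frac{4\pi(\phi e,e)^2}{\|\nabla e\|^2}\ge\frac{4\pi\mu_Q}{k^2}\,.
$$
Each term of the sum in \eqref{eq:trial} is therefore at most
$$
\frac{1-t_e}{1+t_e}\,s_e-\frac2{1+t_e}\,s_e=-s_e\,.
$$

\medskip
\emph{Bound on $\mathcal R_{\rm xc}$.} The Schwarz and Hardy inequalities give $\iint K^2|x-y|^{-1}\le2\|K\|\,\|\nabla_xK\|$, with norms in $L^2(\R^6)$. Thus, by \eqref{eq:beta},
$$
\mathcal R_{\rm xc}\le2\Big(\sum_e\beta_e^2\Big)^{1/2}\Big(\sum_ek^2\beta_e^2\Big)^{1/2}\le2\ell S\le CN^{11/10}\,.
$$
Together with \eqref{eq:riemann} we obtain
$$
\mathcal E[\Psi]\le\|\nabla\phi\|^2-S+CN^{11/10}\le-AN_0^{7/5}+CN^{27/20}\le-AN^{7/5}+CN^{27/20}\,.
$$

\medskip
\emph{The particle number.} We have $\langle\mathcal N\rangle=N_0+\sum_et_e\beta_e\le N-\frac12N^{9/10}$ for large $N$. If we integrate \eqref{eq:wick} over $x$ and $y$, the first term on the right gives a non-positive contribution. Hence
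$$
\langle\mathcal N^2\rangle-\langle\mathcal N\rangle^2\le\langle\mathcal N\rangle+2\sum_e\beta_e^2\le CN\,.
$$
This proves Proposition \ref{upper}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{FLST}

\bibitem[BB]{BB} R. D. Benguria, G. A. Bley, \emph{Exact asymptotic behavior of the Pekar--Tomasevich functional}, J. Math. Phys. \textbf{52} (2011), 052110.

\bibitem[BFL]{BFL} R. D. Benguria, R. L. Frank, E. H. Lieb, \emph{Ground state energy of large polaron systems}, J. Math. Phys. \textbf{56} (2015), 021901; arXiv:1409.5415.

\bibitem[BeLi]{BeLi} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem[Bo]{Bo} N. N. Bogolubov, \emph{On the theory of superfluidity}, J. Phys. (USSR) \textbf{11} (1947), 23--32.

\bibitem[CaLi]{CaLi} T. Cazenave, P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

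\bibitem[CLY]{CLY} J. G. Conlon, E. H. Lieb, H.-T. Yau, \emph{The $N^{7/5}$ law for charged bosons}, Comm. Math. Phys. \textbf{116} (1988), 417--448.

\bibitem[D]{D} F. J. Dyson, \emph{Ground-state energy of a finite system of charged particles}, J. Math. Phys. \textbf{8} (1967), 1538--1545.

\bibitem[Fo]{Fo} L. L. Foldy, \emph{Charged boson gas}, Phys. Rev. \textbf{124} (1961), 649--651.

\bibitem[FLST]{FLST} R. L. Frank, E. H. Lieb, R. Seiringer, L. E. Thomas, \emph{Stability and absence of binding for multi-polaron systems}, Publ. Math. IH\'ES \textbf{113} (2011), 39--67.

\bibitem[GM]{GM} M. Griesemer, J. S. M\o ller, \emph{Bounds on the minimal energy of translation invariant $N$-polaron systems}, Comm. Math. Phys. \textbf{297} (2010), 283--297.

\bibitem[HO]{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782--1785.

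\bibitem[LiSo1]{LiSo1} E. H. Lieb, J. P. Solovej, \emph{Ground state energy of the one-component charged Bose gas}, Comm. Math. Phys. \textbf{217} (2001), 127--163.

\bibitem[LiSo2]{LiSo2} E. H. Lieb, J. P. Solovej, \emph{Ground state energy of the two-component charged Bose gas}, Comm. Math. Phys. \textbf{252} (2004), 485--534.

\bibitem[PS]{PS} L. Pitaevskii, S. Stringari, \emph{Uncertainty principle, quantum fluctuations, and broken symmetries}, J. Low Temp. Phys. \textbf{85} (1991), 377--388.

\bibitem[So]{So} J. P. Solovej, \emph{Upper bounds to the ground state energies of the one- and two-component charged Bose gases}, Comm. Math. Phys. \textbf{266} (2006), 797--818.

\end{thebibliography}

\end{document}
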